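\documentclass{article}

\usepackage{latexsym,amsmath}

\newcommand{\cost}{\mbox{\normalfont cost}}
\newcommand{\mla}{\mbox{\normalfont la}}
\newcommand{\ex}{\mbox{\normalfont ex}}
\newcommand{\bw}{\mbox{\normalfont back}}
\newcommand{\mc}{\mbox{\normalfont mc}}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{krule}[theorem]{Kernelization Rule}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tight Complexity of Minimum Linear Arrangement Above Guaranteed Value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordering $\alpha$ of a graph with $n$ vertices and $m$ edges
numbers the vertices $1,2,\ldots,n$. Its cost is the sum of
$|\alpha(u)-\alpha(v)|$ over all edges $uv$, and so is at least $m$.
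Gutin, Rafiey, Szeider and Yeo showed how to decide in time
$O(n+m+5.88^k)$ whether some ordering has cost at most $m+k$, and
Gutin and Mnich asked for a faster algorithm. We give an algorithm
with running time $O(n+m)+2^{O(\sqrt k)}$. We also prove that time
$2^{o(\sqrt k)}n^{O(1)}$ is impossible unless the Exponential Time
Hypothesis fails. Under the same hypothesis, our reduction shows
that an ordering of minimum cost cannot be found in time $2^{o(n)}$.
\end{abstract}

\section{Introduction}

An instance of a parameterized problem consists of an input $I$ and
an integer $k$, the \emph{parameter}. The problem is
\emph{fixed-parameter tractable (FPT)} if it can be solved in time
$f(k)|I|^{O(1)}$ for a computable function $f$. Once this is known,
one would like to know how slowly $f$ can grow. Lower bounds on $f$
usually rest on the \emph{Exponential Time Hypothesis (ETH)}, which
says that for some $\delta>0$ the problem 3-SAT on $N$ variables
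cannot be solved in time $O(2^{\delta N})$.

All graphs in this paper are simple. Let $G=(V,E)$ have $n$ vertices
and $m$ edges. An \emph{ordering} of $G$ is a bijection $\alpha$
from $V$ to $[n]=\{1,\ldots,n\}$. The \emph{length} of an edge $uv$
is $|\alpha(u)-\alpha(v)|$, and $\cost_\alpha(G)$ is the total length
of the edges. We write $\mla(G)$ for the least cost of an ordering,
and call an ordering \emph{optimal} if it has this cost.

The following layout problem arises in circuit design, numerical
linear algebra and scheduling; see the survey \cite{DPS}. It was
proved NP-complete in \cite{GJS}.
\begin{quote}
  \noindent{\bfseries Minimum Linear Arrangement} (MLA)\\
  \emph{Instance:} A graph $G$ and a positive integer $K$.\\
  \emph{Question:} Is $\mla(G)\le K$?
\end{quote}
Dynamic programming over vertex subsets solves MLA in time
$2^nn^{O(1)}$ \cite{BFKKT}. As $\mla(G)\ge m$, the problem is
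trivially FPT with parameter $K$. This led Fernau (see \cite{Fernau,GRSY}) to
propose a smaller parameter.
\begin{quote}
  \noindent{\bfseries Linear Arrangement Above Guaranteed Value} (LAAGV)\\
  \emph{Instance:} A graph $G$ with $m$ edges.
  \emph{Parameter:} A positive integer $k$.\\
  \emph{Question:} Is $\mla(G)\le m+k$?
\end{quote}
Gutin, Rafiey, Szeider and Yeo \cite{GRSY} solved LAAGV in time
$O(n+m+5.88^k)$. Finding a faster algorithm is Open Problem~1 in the
survey of Gutin and Mnich \cite{GM}.

The closest lower bounds that we know are due to Bliznets, Cygan,
Komosa, Mach and Pilipczuk \cite{BCKMP}. Under ETH they exclude time
$2^{O(n/\log^cn)}$ for MLA, for some constant $c$. They also exclude
time $2^{o(n+m)}$, but for this they need a further hypothesis on the
hardness of approximating Minimum Bisection.

We determine the complexity of LAAGV up to a constant factor in the
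exponent.

\begin{theorem}\label{th:upper}
LAAGV can be solved in time $O(n+m)+2^{O(\sqrt k)}$.
\end{theorem}

\begin{theorem}\label{th:lower}
Unless ETH fails, LAAGV cannot be solved in time
$2^{o(\sqrt k)}n^{O(1)}$, and MLA cannot be solved in time
$2^{o(n)}$. The second statement holds even for instances with
$m=O(n\log n)$ and $K=O(n^2)$.
\end{theorem}

Our kernelization step uses the idea behind the linear kernel of Gutin,
Szeider and Yeo \cite{GSY} for the profile of a connected graph,
which goes back to \cite{GRSY}. An ordering whose cost is close to
the guaranteed value falls apart at bridges, and the stretches
between these bridges are short. A bridge is a cut of size one, and
a similar bound holds for cuts of every size. The stretch between two
consecutive cuts of size at most $c$ has $O(k/c+1)$ vertices, so
there are few ways to place a cut of size $2c$ inside it. By
doubling $c$ repeatedly, we list all the cuts that a cheap ordering
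can use (Section~\ref{sec:prefix}). Dynamic programming over a
subexponential list of cuts was used earlier by Fomin and Pilipczuk
\cite{FP} for semi-complete digraphs. Section~\ref{sec:kernel}
combines our list with the kernel of \cite{GRSY}, for which we
include a short proof. Theorem~\ref{th:lower} is proved in
Section~\ref{sec:eth}.

\section{Preliminary Results}

For $S\subseteq V$, let $d(S)$ be the number of edges with exactly
one end in $S$. The \emph{prefixes} of an ordering $\alpha$ are the
sets $S_i=\{v:\alpha(v)\le i\}$, $0\le i\le n$. An edge \emph{passes
over} a vertex $v$ if $v$ lies strictly between its ends. The
\emph{excess} of $\alpha$ is $\ex_\alpha(G)=\cost_\alpha(G)-m$, and
$\ex(G)=\mla(G)-m$. The \emph{restriction} of $\alpha$ to a set $X$
is the ordering of $G[X]$ that lists $X$ in the same relative order.

\begin{lemma}\label{lem:basic}
Let $\alpha$ be an ordering of a graph $G$.

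(i) $\cost_\alpha(G)=\sum_{i=1}^{n-1}d(S_i)$.

(ii) $\ex_\alpha(G)$ is the number of pairs $(e,v)$ such that the
edge $e$ passes over $v$.

(iii) If $\ex_\alpha(G)\le k$, then $m\le n-1+k$ and
$\cost_\alpha(G)\le n-1+2k$.

(iv) $\ex(G)$ is the sum of $\ex(C)$ over the components $C$ of $G$.
\end{lemma}
\begin{proof}
An edge of length $\ell$ leaves $\ell$ prefixes and passes over
$\ell-1$ vertices. This gives (i) and (ii). At most $n-1$ edges have
length one, and every other edge adds at least one to the excess.
This gives (iii). For (iv), note that restricting an ordering to a
component lengthens no edge, and that optimal orderings of the
components can be concatenated.
\end{proof}

For a graph $H$ and a vertex $x$ of $H$, let $\ex(H,x)$ be the
minimum, over the orderings $\alpha$ of $H$, of $\ex_\alpha(H)$ plus
the number of vertices that follow $x$. The next lemma is a form of
the separation property of bridges from \cite{GRSY,GSY}.

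\begin{lemma}\label{lem:bridge}
Let $xy$ be a bridge of a connected graph $G$, and let $X\ni x$ and
$Y\ni y$ be the vertex sets of the components of $G-xy$. Then
$$\ex(G)\le \ex(G[X],x)+\ex(G[Y],y).$$
Equality holds if $\ex(G)\le k$ and $|X|,|Y|>k$.
\end{lemma}
\begin{proof}
For the inequality, take an ordering that attains $\ex(G[X],x)$ and
append the reverse of one that attains $\ex(G[Y],y)$.

Now let $\ex(G)\le k$ and $|X|,|Y|>k$, and let $\alpha$ be optimal.
If the first and the last vertex were both in $X$, then every vertex
of $Y$ would be passed over by an edge of the connected graph
$G[X]$, and the excess would exceed $k$. The same holds with $X$ and
$Y$ exchanged. So we may assume that the first vertex is in $X$ and
the last is in $Y$.

Some path from $x$ to the last vertex uses no other vertex of $X$.
Hence every vertex of $X$ that follows $x$ is passed over by an edge
outside $G[X]$. Likewise, every vertex of $Y$ that precedes $y$ is
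passed over by an edge outside $G[Y]$. None of these pairs is
counted in the excess of the restrictions of $\alpha$ to $X$ and to
$Y$. Lemma~\ref{lem:basic}(ii) now gives the reverse inequality.
\end{proof}

\section{Prefixes of cheap orderings}\label{sec:prefix}

Throughout this section $G=(V,E)$ is connected.

\begin{lemma}\label{lem:count}
Let $A\subseteq B\subseteq V$ and $w=|B\setminus A|$. At most
$2\sum_{i=0}^{c}\binom{w}{i}$ sets $S$ satisfy
$A\subseteq S\subseteq B$ and $d(S)\le c$. They can be listed in
time $n^{O(1)}$ times this bound.
\end{lemma}
\begin{proof}
Fix a rooted spanning tree of $G$. Given $S$, let $Z$ be the set of
non-root vertices $v\in B\setminus A$ such that exactly one of $v$
and its parent is in $S$. Then $|Z|\le d(S)\le c$. Membership in $S$
is known for the vertices outside $B\setminus A$. So if we know $Z$
and whether the root is in $S$, we can recover $S$ by walking down
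the tree. To list the sets, try all these choices.
\end{proof}

\begin{theorem}\label{th:family}
Let $K$ be a positive integer. In time $2^{O(\sqrt K)}n^{O(1)}$ one
can list a family ${\cal F}$ of subsets of $V$ that contains every
prefix of every ordering of $G$ of cost at most $n-1+K$.
\end{theorem}
\begin{proof}
Let $J\ge 0$ be the least integer with $2^J\ge\sqrt K$. A
\emph{$j$-pair} is a pair of sets $(A,B)$ such that
$$A\subseteq B\subseteq V,\qquad d(A),d(B)\le 2^j,\qquad
|B\setminus A|\le K/2^j+1.$$
Let ${\cal W}_0$ be the set of all $0$-pairs. For $j<J$, let
${\cal W}_{j+1}$ consist of the $(j+1)$-pairs $(A',B')$ for which
some $(A,B)\in{\cal W}_j$ satisfies
$A\subseteq A'\subseteq B'\subseteq B$. Finally, let ${\cal F}$
consist of the sets $S$ such that $A\subseteq S\subseteq B$ for some
$(A,B)\in{\cal W}_J$.

Consider an ordering of cost at most $n-1+K$ with prefixes
$S_0,\ldots,S_n$. Since $G$ is connected, $d(S_i)\ge 1$ for $0<i<n$.
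By Lemma~\ref{lem:basic}(i), $\sum_{i=1}^{n-1}(d(S_i)-1)\le K$.
Therefore at most $K/2^j$ prefixes have $d(S_i)>2^j$.

Fix $i$. Let $a_j$ be the largest index $a\le i$ with
$d(S_a)\le 2^j$, and let $b_j$ be the smallest index $b\ge i$ with
$d(S_b)\le 2^j$. Both exist because $d(S_0)=d(S_n)=0$. Every index
$h$ strictly between $a_j$ and $b_j$ has $d(S_h)>2^j$, so
$(S_{a_j},S_{b_j})$ is a $j$-pair. Moreover,
$a_j\le a_{j+1}\le i\le b_{j+1}\le b_j$. By induction,
$(S_{a_j},S_{b_j})\in{\cal W}_j$ for all $j\le J$, and hence
$S_i\in{\cal F}$.

It remains to count. Lemma~\ref{lem:count} with $A=\emptyset$, $B=V$
and $c=1$ gives $|{\cal W}_0|\le 4(n+1)^2$. Let $j<J$ and put
$x_j=2^j/\sqrt K<1$. We use the standard bound
$\sum_{i\le c}\binom wi\le(ew_0/c)^c$, valid for
$w_0\ge\max\{w,c\}$, with $c=2^{j+1}$ and $w_0=2K/2^j$. By
Lemma~\ref{lem:count}, a pair in ${\cal W}_j$ leaves at most
$$2\,(e/x_j^2)^{2x_j\sqrt K}$$
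choices for each of $A'$ and $B'$. For $0<x\le 1$ we have
$\ln(1/x)\le 2/\sqrt x-2$, and so $x\ln(e/x^2)\le 4\sqrt x$. Thus
$$|{\cal W}_{j+1}|\le 4\,e^{16\sqrt{x_j}\sqrt K}\,|{\cal W}_j|.$$
The numbers $\sqrt{x_j}$, $j<J$, are less than one and form a
geometric progression with ratio $\sqrt2$, so their sum is less than
$4$. Hence every ${\cal W}_j$ has at most
$4(n+1)^2\,4^J e^{64\sqrt K}$ members. Each member of ${\cal W}_J$
contributes at most $2^{\sqrt K+1}$ sets to ${\cal F}$. By
Lemma~\ref{lem:count}, all these families can be listed in the
stated time.
\end{proof}

\begin{corollary}\label{cor:dp}
For a connected graph $G$, the number $\min\{\ex(G),k+1\}$ can be
computed in time $2^{O(\sqrt k)}n^{O(1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:family} with $K=2k$. Form an acyclic digraph
on ${\cal F}$ with an arc of weight $d(S')$ from $S$ to $S'$ whenever
$S'$ is obtained from $S$ by adding one vertex. A path from
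$\emptyset$ to $V$ describes an ordering, and the weight of the path
is the cost of that ordering. By Lemma~\ref{lem:basic}(iii), every
ordering of excess at most $k$ is described by such a path. So it
suffices to compute a shortest path.
\end{proof}

\begin{remark}
The family ${\cal F}$ covers all cheap orderings, not just an
optimal one, so the method allows precedence constraints. In the
directed version of MLA \cite{GJ}, the input is an acyclic digraph
and only topological orderings are allowed. Treat each component of
the underlying graph separately, and delete from ${\cal F}$ the sets
that are entered by an arc. This decides in time
$2^{O(\sqrt k)}n^{O(1)}$ whether some topological ordering has cost
at most $m+k$.
\end{remark}

\section{Kernelization}\label{sec:kernel}

To make the dependence on $n$ and $m$ linear and additive, we use
the kernel of \cite{GRSY}. A vertex $v$ of a connected graph $G$ is
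\emph{$k$-suppressible} if it has degree $2$ and $G-v$ has two
components, each with more than $k$ vertices.

\begin{krule}\label{rule}
If $v$ is $k$-suppressible and has neighbors $x$ and $y$, replace
the path $xvy$ by the edge $xy$.
\end{krule}

\begin{lemma}\label{lem:rule}
Kernelization Rule~\ref{rule} preserves $\min\{\ex(G),k+1\}$. It can
be applied exhaustively in time $O(n+m)$.
\end{lemma}
\begin{proof}
Let $G'$ be the new graph, and let $X\ni x$ and $Y\ni y$ be the
vertex sets of the components of $G-v$. We claim that
$\ex(G[X\cup\{v\}],v)=\ex(G[X],x)$. Appending $v$ to an ordering of
$G[X]$ shows that the left side is at most the right side.
Conversely, in any ordering of $G[X\cup\{v\}]$, a vertex of $X$ that
follows $x$ either follows $v$ or is passed over by $xv$. This
proves the claim.

Put $\sigma=\ex(G[X],x)+\ex(G[Y],y)$, and apply
Lemma~\ref{lem:bridge} to the bridge $vy$ of $G$ and to the bridge
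$xy$ of $G'$. Each of $\ex(G)$ and $\ex(G')$ is at most $\sigma$, and
equals $\sigma$ if it is at most $k$. The first statement follows.

Let $w\ne v$ be $k$-suppressible in $G$. The component of $G-w$ that
contains $v$ also contains all of $X$ or all of $Y$, so $w$ is
$k$-suppressible in $G'$. The rule creates no new $k$-suppressible
vertex. Hence it is enough to find all such vertices once, by a
depth-first search that computes the bridges and the sizes of their
sides, and then to suppress all of them.
\end{proof}

\begin{theorem}\cite{GRSY}\label{th:kernel}
If $G$ is connected, has no $k$-suppressible vertex and satisfies
$\ex(G)\le k$, then $n\le 5k+2$.
\end{theorem}
\begin{proof}
Let $v_1,\ldots,v_n$ be an optimal ordering, and let
$k+2\le i\le n-k-1$. Suppose that no edge passes over $v_{i-1}$,
$v_i$ or $v_{i+1}$. As $G$ is connected, $v_{i-1}v_i$ is then the
unique edge leaving $S_{i-1}$, and $v_iv_{i+1}$ is the unique edge
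leaving $S_i$. So $v_i$ is $k$-suppressible, a contradiction. At
most $k$ vertices are passed over, and therefore $n-2k-2\le 3k$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:upper}: }
A connected graph has excess $0$ if and only if it is a path.
Discard the components that are paths, and answer no if more than
$k$ components remain. Apply Kernelization Rule~\ref{rule}
exhaustively to each of them. If one still has more than $5k+2$
vertices, the answer is no by Theorem~\ref{th:kernel}. Otherwise,
apply Corollary~\ref{cor:dp} to each component, and compare the sum
of the results with $k$. This is correct by
Lemmas~\ref{lem:basic}(iv) and~\ref{lem:rule}.
\hfill$\Box$

\begin{remark}
We have not tried to optimize the constant in the exponent. For
small $k$, the bound of \cite{GRSY} is better than the one our
estimates give.
\end{remark}

\section{ETH-hardness}\label{sec:eth}

We reduce from Max Cut. Let $\mc(Q)$ be the largest number of edges
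in a cut of a graph $Q$. We call $Q$ \emph{admissible} if its
maximum degree is at most $4$ and some maximum cut has two sides of
equal size. The following lemma combines standard reductions.

\begin{lemma}\label{lem:maxcut}
Unless ETH fails, $\mc(Q)$ cannot be computed in time $2^{o(\nu)}$
for admissible graphs $Q$ with $\nu$ vertices.
\end{lemma}
\begin{proof}
By \cite{IPZ}, ETH implies that 3-SAT with $\mu$ clauses cannot be
solved in time $2^{o(\mu)}$. We may assume that each clause has
three literals, possibly repeated, and that no clause contains a
variable together with its negation. Replace each clause
$a\vee b\vee c$ by two not-all-equal constraints $(a,b,w)$ and
$(\bar w,c,f)$. Here $w$ is a new variable for this clause, and $f$
is one new variable common to all clauses. Complementing an
assignment preserves these constraints, so $f$ may be taken to be
false. Hence the constraints are satisfiable if and only if the
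formula is.

For a variable with $j$ occurrences, take a path on $2j$ vertices,
labeled alternately by the variable and its negation. Give each
occurrence its own vertex with the right label, and put a triangle
on the three vertices of each constraint. This graph has $O(\mu)$
vertices and maximum degree at most $4$. The constraints are
satisfiable if and only if some cut contains all path edges and two
edges of every triangle, which is the most a cut can contain. The
disjoint union of two copies of this graph is admissible.
\end{proof}

We will construct a \emph{mixed graph} $M=(W,A,E)$, with a set $A$
of arcs and a set $E$ of undirected edges, whose underlying graph is
simple. For an ordering $\alpha$ of $W$, put
$$\bw_\alpha(A)=\sum_{(u,v)\in A}\max\{0,\alpha(u)-\alpha(v)\}.$$
Equivalently, $\bw_\alpha(A)$ is the sum, over all prefixes, of the
number of arcs that enter the prefix. Define
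$$\cost_\alpha(M)=\sum_{uv\in E}|\alpha(u)-\alpha(v)|+2\,\bw_\alpha(A),$$
and let $\mla(M)$ be the minimum of this cost. The \emph{imbalance}
of $M$ is $\sum_{v\in W}|d^+(v)-d^-(v)|$, where $d^+$ and $d^-$ count
the leaving and entering arcs.

Vertices of degree $1$ allow us to get rid of the arcs. It is
important that the additional cost depends on the imbalance and not
on the number of arcs.

\begin{lemma}\label{lem:pin}
Let $M=(W,A,E)$ be a nonempty mixed graph of imbalance $\beta$. In
polynomial time one can construct a graph $G$, by adding
$O(|W|+\beta)$ vertices and edges to the underlying graph of $M$, and
an integer $C=O((|W|+\beta)^2)$ such that $\mla(G)=C+\mla(M)$.
\end{lemma}
\begin{proof}
Add two vertices $s$ and $t$, and for every $v\in W$ add the directed
path $svt$. Let $j=d^+(v)-d^-(v)$ in $M$. Add $|j|$ directed paths
$sxyt$, each with its own new vertices $x$ and $y$. If $j>0$, add the
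arcs $(s,y)$ and $(y,v)$ for each of these paths. If $j<0$, add the
arcs $(v,x)$ and $(x,t)$ for each of them. Let $A'$ be the resulting
set of arcs.

Every vertex other than $s$ and $t$ now has $d^+=d^-$. So
$d^+(s)=d^-(t)$; call this number $\phi$. Attach $\phi$ vertices of
degree $1$ to $s$ and another $\phi$ to $t$. Let $G$ be the
underlying graph, which is simple, and let $N$ be its order. Both
$\phi$ and $N$ are $O(|W|+\beta)$.

Let $\alpha$ be an ordering of $G$. By reversing it if necessary,
assume that $\alpha(s)<\alpha(t)$. Summing the identity
$|z|=2\max\{0,z\}-z$ with $z=\alpha(u)-\alpha(v)$ over all
$(u,v)\in A'$, we see that the arcs have total length
\begin{equation}\label{eq:flow}
2\,\bw_\alpha(A')+\phi\,(\alpha(t)-\alpha(s)).
\end{equation}
Give each vertex other than $s$ and $t$ a \emph{price}. A vertex
between $s$ and $t$ has price $\phi$. Any other vertex is called
\emph{outer}, and its price is its distance in $\alpha$ to the nearer
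of $s$ and $t$.

The second term of (\ref{eq:flow}) equals $\phi$ plus the prices of
the vertices between $s$ and $t$. The edge at an outer vertex of
degree $1$ is at least as long as the price of that vertex. Every
other outer vertex $z$ is internal to exactly one of the added paths
$P$, and $\bw_\alpha(P)$ is at least the price of $z$. Since $P$ has
at most two internal vertices, $2\,\bw_\alpha(P)$ covers the prices of
all its outer vertices. These paths are arc-disjoint and use no arc
of $A$. Restricting $\alpha$ to $W$ does not increase the
contribution of $A$ and $E$. So $\cost_\alpha(G)$ is at least
$\phi+\mla(M)$ plus the sum of all prices.

Each price smaller than $\phi$ occurs at most twice. Hence
$\cost_\alpha(G)\ge C+\mla(M)$, where
$$C=\phi+2(1+2+\cdots+\phi)+\phi\,(N-2-2\phi).$$
Equality holds for the ordering that lists, in turn: the vertices of
degree $1$ at $s$; the vertex $s$; the pairs $x,y$ added for $j>0$;
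the set $W$ in an optimal order; the pairs $x,y$ added for $j<0$; the
vertex $t$; and the vertices of degree $1$ at $t$.
\end{proof}

Next we need a digraph of small imbalance that resists every
departure from its natural order. We take the well-known dyadic
system of shortcuts of a path (see \cite{AS}) and add arcs that
balance the degrees.

\begin{lemma}\label{lem:rigid}
Let $q=2^h-1$. In time polynomial in $q$ one can construct a digraph
$D$ on $[q]$ without parallel arcs, with $O(q\log q)$ arcs and
imbalance at most $2q$, such that

(i) $u<v$ for every arc $(u,v)$, and

(ii) every set $Z\subseteq[q]$ is entered by at least
$|Z\setminus[\,|Z|\,]|$ arcs.
\end{lemma}
\begin{proof}
The \emph{level} of a positive integer is the exponent of $2$ in its
factorization. For every $j$ with $1\le j<h$ and every $u\in[q]$ of
level less than $j$, put $p=\lfloor u/2^j\rfloor$. If $p$ is even,
add the arc $(u,(p+1)2^j)$. If $p$ is odd, add the arc $(p2^j,u)$,
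and also the arc $(u,u+2^j)$ provided that $u+2^j\le q$. An arc of
the first two kinds has one end of level $j$ and one of smaller
level. An arc of the third kind has length $2^j$ and ends of equal
level. So no arc is added twice, and (i) is clear.

Consider the arcs added for a fixed $j$. An odd multiple of $2^j$
has $2^j-1$ entering and $2^j-1$ leaving arcs. A vertex of level less
than $j$ has one entering and one leaving arc, except that one of
the two is missing for the first $2^j-1$ and the last $2^j-1$
vertices. The imbalance is therefore at most
$\sum_{j=1}^{h-1}2(2^j-1)\le 2q$.

For (ii), the sets $[\,|Z|\,]\setminus Z$ and $Z\setminus[\,|Z|\,]$
have the same size. Match them arbitrarily. A matched pair $u,v$ has
$u<v$, $u\notin Z$ and $v\in Z$. Let $w$ be the unique integer of
highest level in $\{u,\ldots,v\}$, and let $j$ be its level. Then
$w-2^j<u\le w\le v<w+2^j$. Hence $(u,w)$ is an arc unless $u=w$, and
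$(w,v)$ is an arc unless $w=v$. If $w\in Z$, choose $(u,w)$, and
otherwise choose $(w,v)$. The chosen arc enters $Z$, and its end of
smaller level is $u$ or $v$. So different pairs choose different
arcs.
\end{proof}

Let $Q$ be an admissible graph with $\nu$ vertices. We now define a
mixed graph $M_Q$. Informally, each vertex of $Q$ is represented by
ten tokens. Each token is held at a nearly fixed distance from the
nearer end of the ordering, but is free to choose that end. These
choices will describe a cut of $Q$.

\medskip\noindent\emph{Tokens.} There are $\tau=10\nu$ tokens $x$,
with distinct \emph{ranks} $\rho(x)\in[\tau]$. Each $v\in V(Q)$ owns
a token $a_v$ among the first $\nu$ ranks, a token $b_v$ among the
last $\nu$ ranks, and four \emph{pairs} of tokens among the remaining
ranks. For every edge $uv$ of $Q$, four consecutive ranks go to $u$,
$v$, $u$, $v$, in this order, and form one pair of $u$ and one pair
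of $v$. A vertex $v$ of degree less than $4$ receives its other pairs
as two consecutive ranks each.

The tokens of $v$ are joined by an undirected path $P_v$. It starts
at $a_v$, runs through the four pairs in order of increasing rank,
and ends at $b_v$. Within each pair it visits the token of
\emph{higher} rank first. Let $P$ be the set of edges of all these
paths.

\medskip\noindent\emph{Backbone.} Let $q$ be the least number of the
form $2^h-1$ with $q\ge 40\tau$. The \emph{backbone} consists of
vertices $l_1,\ldots,l_q$ and $r_1,\ldots,r_q$. For every arc $(i,j)$
of the digraph $D$ of Lemma~\ref{lem:rigid}, add the arcs $(l_i,l_j)$
and $(r_j,r_i)$.

\medskip\noindent\emph{Hubs.} Add $20$ \emph{hubs}, and join each by
undirected edges to the other hubs and to the whole backbone. Let $H$
be the graph formed by these edges.

\medskip\noindent\emph{Windows.} The \emph{window} of a token $x$ is
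$I_x=\{21\rho(x)-21,\ldots,21\rho(x)-1\}$. Let $J_x$ be $I_x$ without
its smallest element. For each $i\in J_x$, add the arcs $(l_i,x)$ and
$(x,r_i)$.

\medskip
The underlying graph of $M_Q$ is simple. The windows are disjoint, so
each backbone vertex is joined to at most one token. The order and
the imbalance of $M_Q$ are $O(\nu)$, and it has $O(\nu\log\nu)$ arcs
and edges.

We call an ordering of $M_Q$ \emph{sorted} if the backbone appears in
the order $l_1,\ldots,l_q,r_q,\ldots,r_1$.

\begin{lemma}\label{lem:sorted}
$M_Q$ has an optimal ordering which is sorted.
\end{lemma}
\begin{proof}
Start with an optimal ordering. We only permute backbone vertices
among their positions. This changes neither the length of $P$ nor
that of $H$, since all backbone vertices have the same neighbors in
$H$.

First put $l_1,\ldots,l_q$ in increasing order on the positions that
they occupy. Let $S$ be an old prefix and $S'$ the new prefix of the
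same size. Put $Z=\{i:l_i\in S\}$ and
$\delta=|Z\setminus[\,|Z|\,]|$. By Lemma~\ref{lem:rigid}, at least
$\delta$ arcs $(l_i,l_j)$ enter $S$, and none enters $S'$. If an arc
$(l_i,x)$ to a token enters $S'$ but not $S$, then
$i\in Z\setminus[\,|Z|\,]$. There are at most $\delta$ such arcs. So
the cost does not increase. By symmetry, we can next put
$r_q,\ldots,r_1$ in this order on their positions.

Finally, give the first $q$ backbone positions to $l_1,\ldots,l_q$
and the last $q$ to $r_q,\ldots,r_1$. No $l_i$ moves to the right
and no $r_i$ moves to the left. So the contribution of the arcs
$(l_i,x)$ and $(x,r_i)$ does not increase. The arcs inside the
backbone still contribute nothing.
\end{proof}

\begin{lemma}\label{lem:value}
There is an integer $C_Q=O(\nu^2)$, computable in polynomial time,
such that $\mla(M_Q)=C_Q-4\,\mc(Q)$.
\end{lemma}
\begin{proof}
We begin with $H$. A set of $i$ vertices of $H$, of which $j$ are in
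the backbone, is left by $i(2q+20-i)-j(2q-j)$ edges. List $q$
backbone vertices, then the hubs, and then the rest of the backbone.
For every $i$, the prefix of size $i$ has $j$ as close to $q$ as
possible. So this ordering of $H$ is optimal, and $\mla(H)=O(\nu^2)$
is known.

A \emph{placement} assigns to every token $x$ a \emph{slot}
$z(x)\in\{0,\ldots,2q\}$, and also specifies an ordering $\gamma$ of
the tokens along which the slots do not decrease. A token is on the
\emph{left} if $z(x)\le q$, and on the \emph{right} otherwise. Its
\emph{depth} is $y(x)=\min\{z(x),2q-z(x)\}$. Put
$$U_x(y)=20y+2\sum_{i\in J_x}\max\{0,i-y\},$$
and define the \emph{value} of the placement as
\begin{equation}\label{eq:value}
\sum_x U_x(y(x))+\sum_{xx'\in P}|z(x)-z(x')|
+\sum_{xx'\in P}|\gamma(x)-\gamma(x')|.
\end{equation}
A placement is \emph{proper} if $y(x)\in I_x$ for every $x$, and the
ten tokens of each vertex of $Q$ are on the same side.

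\emph{Step 1: orderings and placements.} A sorted ordering defines a
placement, in which $z(x)$ is the number of backbone vertices before
$x$. We claim that its cost is at least $\mla(H)$ plus the value of
this placement.

Count the length of $H$ prefix by prefix. The prefixes that end at
vertices of $H$ contribute at least $\mla(H)$ in total. A prefix that
ends at a token $x$ is left by at least $y(x)$ edges between each hub
and the backbone, so it contributes at least $20y(x)$. Next, let
$i\in J_x$ and $i>y(x)$. Then $(l_i,x)$ or $(x,r_i)$, according to
the side of $x$, points backwards and has length at least $i-y(x)$.
Finally, an edge $xx'\in P$ has length at least
$|z(x)-z(x')|+|\gamma(x)-\gamma(x')|$. This proves the claim.

Conversely, take a proper placement. Realize it by a sorted ordering
with all hubs between $l_q$ and $r_q$. No edge of $P$ passes over a
hub. Since the windows are disjoint, no backward arc passes over a
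token or a hub. So all the above estimates are equalities.

By Lemma~\ref{lem:sorted}, it now suffices to show that the minimum
value is attained by a proper placement, and to compute it.

\emph{Step 2: moving tokens into their windows.} Keep every token $x$
on its side, and change its depth to the nearest element of $I_x$.
Let $z'(x)$ be its new slot, let $e_x=|z(x)-z'(x)|$, and let
$e=\sum_xe_x$. The new slots are distinct, so they determine the new
ordering $\gamma'$.

The function $U_x$ has slope $-20$ below $I_x$ and slope $20$ above
$I_x$. So the first sum in (\ref{eq:value}) drops by $20e$. Each
token is on at most two edges of $P$, so the second sum grows by at
most $2e$.

Suppose that $\gamma$ and $\gamma'$ order two tokens $x$ and $x'$
differently, where $e_x\ge e_{x'}$. Then
$|z'(x)-z'(x')|\le e_x+e_{x'}\le 2e_x$. For a given $x$, at most
$4e_x$ tokens $x'$ satisfy this. Hence $\gamma'$ is obtained from
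$\gamma$ by at most $4e$ transpositions of adjacent tokens. Each
transposition changes the third sum by at most $4$. Altogether, the
value changes by at most $(-20+2+16)e\le 0$.

\emph{Step 3: moving each path to one side.} All depths are now less
than $21\tau$. Suppose that $P_v$ has tokens on both sides. Move its
left tokens to the right, keeping their depths. The first sum does
not change. For an edge $xx'$ of $P_v$ whose ends were on different
sides, $|z(x)-z(x')|$ drops from $2q-y(x)-y(x')$ to $|y(x)-y(x')|$.
This is a drop of at least $2(q-21\tau)\ge 38\tau$. There is such an
edge, and the other terms of the second sum do not change. At most
nine tokens move, each by fewer than $\tau$ adjacent transpositions,
so the third sum grows by at most $36\tau$. Thus the value
decreases. Repeating this step gives a proper placement.

\emph{Step 4: the value of a proper placement.} A proper placement is
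determined by the depths $y(x)\in I_x$ and by the set
$X\subseteq V(Q)$ of vertices whose tokens are on the left. These can
be chosen independently.

The first two sums in (\ref{eq:value}) depend only on the depths. The
sign of $y(x)-y(x')$ is fixed by the ranks, so these two sums split
into one function of $y(x)$ for each token $x$. Their minimum $g$ is
therefore computable in polynomial time, and $g=O(\nu^2)$.

The third sum depends only on $X$. For $xx'\in P$, the number
$|\gamma(x)-\gamma(x')|$ is one plus the number of tokens on the same
side whose rank is strictly between $\rho(x)$ and $\rho(x')$. If only
the tokens of $v$ were present, the path $P_v$ would visit the
positions $1,3,2,5,4,7,6,9,8,10$, and would contribute $17$.

Now let $u\ne v$ be on the same side, and consider a token of $u$. It
is passed over by three edges of $P_v$ if its rank lies inside a pair
of $v$. It is passed over by one edge of $P_v$ if its rank lies
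elsewhere between those of $a_v$ and $b_v$, and by none otherwise.
Thus the eight paired tokens of $u$ contribute $8$ to $P_v$, or $10$
if $uv\in E(Q)$. The same holds with $u$ and $v$ exchanged. Exactly
one of $a_u$ and $a_v$ is passed over by the path of the other
vertex, and likewise for $b_u$ and $b_v$. So $\{u,v\}$ contributes
$18$ in total, or $22$ if $uv\in E(Q)$. The third sum equals
$$17\nu+18\left(\binom{|X|}{2}+\binom{\nu-|X|}{2}\right)
+4\,(|E(Q)|-d_Q(X)),$$
where $d_Q(X)$ is the size of the cut of $Q$ defined by $X$. The
middle term is smallest when $|X|=\nu/2$. As $Q$ is admissible, one
such set $X$ also defines a maximum cut. The lemma follows with
$$C_Q=\mla(H)+g+17\nu+36\binom{\nu/2}{2}+4|E(Q)|.$$
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:lower}: }
Given an admissible graph $Q$ with $\nu$ vertices, apply
Lemma~\ref{lem:pin} to $M_Q$. By Lemma~\ref{lem:value}, we obtain in
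polynomial time a graph $G$ with $n=\Theta(\nu)$ vertices and
$m=O(\nu\log\nu)$ edges such that
$$\mla(G)=C+C_Q-4\,\mc(Q),\qquad C+C_Q=O(\nu^2).$$
So $\mc(Q)$ can be found by solving $O(\nu)$ instances $(G,K)$ of MLA
with $K=O(\nu^2)$. Each of them is either trivial or an instance of
LAAGV with $k=K-m=O(\nu^2)$. An algorithm for MLA with running time
$2^{o(n)}$, or one for LAAGV with running time
$2^{o(\sqrt k)}n^{O(1)}$, would thus compute $\mc(Q)$ in time
$2^{o(\nu)}$. By Lemma~\ref{lem:maxcut}, ETH would fail.
\hfill$\Box$

\begin{remark}
Only the digraph of Lemma~\ref{lem:rigid} contributes more than
$O(n)$ edges to $G$. We do not know whether ETH alone excludes time
$2^{o(n+m)}$ for MLA.
\end{remark}

\end{document}
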